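\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Mumford volumes and localization on three-pointed spheres}

\vspace{20pt}
{\bf Abstract}
\end{center}

We give a short proof of Eynard's recursion for volumes of moduli spaces with arbitrary $\kappa$ classes. That recursion contains Mirzakhani's recursion and the Witten--Kontsevich theorem, and we assume neither. The proof applies Stokes' theorem to the square root of a quadratic differential, and thereby localizes each intersection number on the curves where a marked point lies on a three-pointed sphere. It uses no ribbon graphs, matrix integrals, hyperbolic geometry, Hurwitz numbers or virtual classes.

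\section{Introduction}

Hyperbolic surfaces of genus $g$ with boundary lengths $L_1,\dots,L_n$ form a moduli space of Weil--Petersson volume \cite{Mirza2}
\begin{equation}\label{WP}
V_{g,n}(L_1,\dots,L_n)=\int_{\Mb_{g,n}}\exp\Big(2\pi^2\kappa_1+\frac12\sum_i L_i^2\psi_i\Big).
\end{equation}
Mirzakhani \cite{Mirza1} determined these polynomials by a recursion on $2g-2+n$. Eynard and Orantin \cite{EOWP} identified its Laplace transform with the topological recursion of \cite{EO}, and Eynard \cite{Ey} extended it to all $\kappa$ classes, as follows.

Take complex numbers $t_3\neq2,t_5,t_7,\dots$, and define the formal series $y$ and the conjugated times $\tilde t_b$ by
\begin{equation}
y(z)=z-\frac12\sum_{a\ge0}t_{2a+3}z^{2a+1},\qquad
\sum_{b\ge1}\tilde t_bz^b=-\ln\Big(1-\sum_{a\ge1}\frac{(2a+1)!}{a!}\frac{t_{2a+3}}{2-t_3}z^a\Big).
\end{equation}

\begin{theorem}[Eynard]\label{main}
For $2g-2+n>0$ and $d_{g,n}=3g-3+n$, define the Mumford volumes
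\begin{multline}\label{defW}
W_{g,n}(z_1,\dots,z_n)=2^{-d_{g,n}}(t_3-2)^{2-2g-n}\\
\times\sum_{d_1,\dots,d_n\ge0}\ \prod_{i=1}^n\frac{(2d_i+1)!}{d_i!}\frac{dz_i}{z_i^{2d_i+2}}
\int_{\Mb_{g,n}}e^{\sum_{b\ge1}\tilde t_b\kappa_b}\prod_{i=1}^n\psi_i^{d_i},
\end{multline}
and put $W_{0,1}=0$, $W_{0,2}=dz_1dz_2/(z_1-z_2)^2$, $W_{-1,n}=0$. Then, for $2g-1+n>0$ and $K=\{z_1,\dots,z_n\}$,
\begin{multline}\label{rec}
W_{g,n+1}(z_0,K)=\frac12\Res_{z\to0}\frac{dz_0}{(z_0^2-z^2)(y(z)-y(-z))\,dz}\Big[W_{g-1,n+2}(z,-z,K)\\
+\sum_{h=0}^g\sum_{J\subset K}W_{h,1+|J|}(z,J)\,W_{g-h,1+n-|J|}(-z,K\setminus J)\Big].
\end{multline}
\end{theorem}

In \cite{Ey} the exponential is written out as a sum of products of $\kappa$ classes. One choice of times gives (section \ref{secWP}):

\begin{corollary}\label{cor}
Mirzakhani's recursion holds for the polynomials \eqref{WP}.
\end{corollary}

The proof in \cite{Ey} combines Kontsevich's ribbon graph model \cite{Ko} with the solution of a matrix model in \cite{EO}. The shortest route in use starts from the Witten--Kontsevich theorem and shifts the times \cite{MS,LX,KN,XZ}. But that theorem is the case $t_5=t_7=\dots=0$ of theorem \ref{main}, and it carries the difficulty. Its established proofs first convert intersection numbers into something else, by a substantial auxiliary theory: Strebel's cell decomposition and its compactification \cite{Ko,BCSW}, hyperbolic geometry and symplectic reduction \cite{Mirza1,Mirza2}, the ELSV formula \cite{OP,KL}, or double ramification cycles \cite{AHS,BLS}.

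Our proof removes that step. It takes place on $\Mb_{g,n+1}$ and its universal curve, and it assumes only the three textbook facts of section \ref{secfacts}. Here is the plan.
\begin{itemize}
\item A covector on moduli space is a quadratic differential, so it can be evaluated at a point $p$ near the marked point $p_0$. This turns $\db$ into a new differential $\delta$, and each $\psi_i$ extends to a $\delta$-closed form $\Psi_i$.
\item We integrate $\Psi_0^{d_0+1/2}\prod_{i\ge1}\Psi_i^{d_i}$ over moduli space, with $p$ circling $p_0$. The result is a multiple of $\int\prod_{i\ge0}\psi_i^{d_i}$.
\item The same integral localizes where all quadratic differentials with simple poles vanish at $p$, that is, where $p_0$ lies on a three-pointed sphere. One residue on that sphere gives the recursion without $\kappa$ classes.
\item A derivative in the times adds a marked point, and this carries the recursion to all values of the times.
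\end{itemize}

Several ideas are borrowed. The localization technique is Bott's \cite{Bott}, in the form developed in \cite{CL,Liu}. Evaluation at $p$ is the classical Schiffer variation. The last step is the infinitesimal form of the shift of times \cite{KMZ,MZ}, and matches the variational formula of \cite{EO}. A physical derivation of the recursion from contact terms goes back to \cite{VV}.

The closest work is that of Liu and Wang \cite{LW}. They present an AI-generated argument, which they state they have not yet verified, for the Virasoro conjecture for all projective targets. It reduces to the constraint $L_2$ and evaluates a trace on derived moduli stacks. We owe to its opening sections the idea of computing in Hodge cohomology on the universal curve, with the $\psi$ classes expressed through the Kodaira--Spencer map. We use none of its statements. To our knowledge, the half-integer power and the localization on three-pointed spheres are new.

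\section{Proof of the theorem}

\subsection{Quadratic differentials}\label{secfacts}

Let $M=\Mb_{g,n+1}$, with marked points $p_0,\dots,p_n$ and dimension $N=3g-2+n\ge1$. It is a compact complex orbifold, and local statements refer to orbifold charts. Let $\pi:C\to M$ be the universal curve and $\omega$ its relative dualizing sheaf. The \emph{special points} of a curve are its marked points and the branches of its nodes. We use the following standard facts; see \cite{ACG}, and also \cite{TUY} for (b) and \cite{AC} for (c).

\medskip\noindent{\bf (a) Nodes.} Near a node $e$, the family has an equation $xx'=\ell_e$. The functions $\ell_e$ attached to the nodes of a curve are part of a coordinate system on $M$. The normal line to $\Delta_e=\{\ell_e=0\}$ is the tensor product of the tangent lines to the two branches.

\medskip\noindent{\bf (b) Covectors.} The Kodaira--Spencer map and Serre duality identify logarithmic 1-forms with quadratic differentials:
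\begin{equation}\label{KS}
\Omega^1_M(\log\partial M)\simeq\pi_*\,\omega^{2}(p_0+\dots+p_n).
\end{equation}
Allowing a double pole at $p_i$ gives, in the same way, the $\mathbb C^*$-invariant logarithmic 1-forms on the bundle of nonzero tangent vectors at $p_i$. Let $\ell_i$ be a local linear fibre coordinate on that bundle. If $e$ is a marked point or a node, the coefficient of $dx^2/x^2$ at $e$ equals the coefficient of $d\ell_e/\ell_e$ in the 1-form. In particular, ordinary covectors give exactly the quadratic differentials with at most simple poles at the special points.

The normalization is the same for marked points and nodes. Indeed, the coefficient of $dx^2/x^2$ is the pairing with the deformation that reglues a small circle around $e$ by the flow of $x\partial_x$. In both cases this deformation is $\ell_e\,\partial/\partial\ell_e$, up to one common sign, which we absorb in \eqref{KS}.

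\medskip\noindent{\bf (c) Forgetting a point.} For $\phi:\Mb_{g,n+1}\to\Mb_{g,n}$, with $\psi$ the class at the forgotten point,
\begin{equation}\label{forget}
\phi_*\psi^{b+1}=\kappa_b,\qquad \kappa_b=\phi^*\kappa_b+\psi^b,\qquad \psi\,\psi_i=\psi\,\phi^*\psi_i .
\end{equation}

\subsection{An integral around a marked point}

Let $U\subset C$ be a thin tubular neighbourhood of the section $p_0$, with the section removed. Its fibres are punctured discs containing no special point. We write $p$ for a point of $U$, and we fix a bundle $Y\subset U$ of positively oriented circles around $p_0$.

We work with the algebra of smooth forms
\[
\mathcal A=\bigoplus_{r,s\ge0,\ k\in\mathbb Z}A^{0,s}\big(U,\ \pi^*\Omega^r_M\otimes\omega^k\big),
\]
which is graded commutative for the parity of $r+s$. By (b), evaluation $q\mapsto q(p)$ is a holomorphic map $\pi^*\Omega^1_M\to\omega^2$. Contraction with this map is an odd derivation $\iota$ of $\mathcal A$ which anticommutes with $\db$. Hence
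\begin{equation}
\delta=\frac1{2\pi i}\,\db+\iota\qquad\text{satisfies}\qquad\delta^2=0 .
\end{equation}

Identify $\pi^*\Omega^N_M\otimes\omega$ with $\Omega_U^{N+1}$ by $\sigma\otimes dx\mapsto\sigma\wedge dx$. The component $(r,s,k)=(N,s,1)$ of $\alpha\in\mathcal A$ is then an ordinary form $\alpha_{[s]}$ of type $(N+1,s)$ on $U$. On such forms $\db=d$, and the image of $\iota$ has $r<N$. Therefore
\begin{equation}\label{exact}
(\delta\alpha)_{[N]}=\frac1{2\pi i}\,d\alpha_{[N-1]} .
\end{equation}
We put
\begin{equation}
I_M(\alpha)=\frac1{2\pi i}\int_Y\alpha_{[N]},
\end{equation}
so that $I_M(\delta\alpha)=0$ by Stokes' theorem. If $X$ is a complex suborbifold of $M$, or a covering of one, we define $I_X$ in the same way from the family over $X$, with $\dim X$ in place of $N$.

\medskip
We now construct closed elements. Let $e$ be a marked point or a node. Choose a hermitian metric on the tangent line at $e$ in the first case, and on $\mathcal O(\Delta_e)$ in the second. (For a node, this is done over an open set where the divisor $\Delta_e$ is defined.) The squared norm of a tangent vector, or of the canonical section of $\mathcal O(\Delta_e)$, is locally $\rho\,|\ell_e|^2$, with $\rho$ a smooth positive function on $M$. Put
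\begin{equation}
q_e=\frac{d\ell_e}{\ell_e}+\partial\ln\rho,\qquad
\psi_e=\frac1{2\pi i}\,\db\partial\ln\rho,\qquad
\boxed{\ \Psi_e=\psi_e+q_e(p)\ }
\end{equation}
None of these depends on the choice of $\ell_e$. They have the following properties.
\begin{itemize}
\item By (b), $q_e$ is a smooth family of meromorphic quadratic differentials. It has leading term $dx^2/x^2$ at $e$, and at most simple poles at the other special points.
\item The form $\psi_e$ is minus the Chern form of the metric. For $e=p_i$ it represents $\psi_i$. For a node, by (a), its restriction to $\Delta_e$ represents the sum of the $\psi$ classes of the two branches.
\item We have $\delta\Psi_e=0$, because locally $\Psi_e$ is the sum of $\delta(\partial\ln\rho)$ and the holomorphic section $(d\ell_e/\ell_e)(p)$ of $\omega^2$.
\end{itemize}

Since $q_0$ has leading term $dx^2/x^2$ at $p_0$ and $M$ is compact, we may take $U$ so thin that $q_0(p)$ has a nowhere vanishing square root with leading term $dx/x$. The binomial series in the nilpotent form $\psi_0$ then defines an invertible element $\Psi_0^{1/2}\in\mathcal A$. It is $\delta$-closed, because its square is.

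Write $\la\tau_{d_0}\cdots\tau_{d_n}\ra_g=\int_{M}\prod_i\psi_i^{d_i}$. Such a bracket is zero if the moduli space is unstable or an index is negative, and $(-1)!!=1$.

\begin{lemma}\label{lemglobal}
Let $d_0+\dots+d_n=N$ with all $d_i\ge0$, and let $\alpha=\Psi_0^{d_0+1/2}\prod_{i\ge1}\Psi_i^{d_i}$. Then
\begin{equation}
I_M(\alpha)=\frac{(2d_0+1)!!}{2^{d_0}\,d_0!}\,\la\tau_{d_0}\cdots\tau_{d_n}\ra_g .
\end{equation}
\end{lemma}

\begin{proof}
The form $\alpha_{[N]}$ is the sum over $k_0+\dots+k_n=N$ of
\[
\psi_0^{k_0}\cdots\psi_n^{k_n}\ \binom{d_0+\frac12}{k_0}q_0(p)^{d_0-k_0+\frac12}\prod_{i\ge1}\binom{d_i}{k_i}q_i(p)^{d_i-k_i}.
\]
Integration over the circle takes the residue at $p=p_0$. A nonzero term has $k_i\le d_i$ for $i\ge1$, so $m=k_0-d_0=\sum_{i\ge1}(d_i-k_i)\ge0$. Its order at $p_0$ is at least $(2m-1)-m=m-1$. Only $m=0$ can give a residue, and then $k_i=d_i$ for all $i$. Finally $\Res q_0^{1/2}=1$, and $\binom{d_0+1/2}{d_0}$ is the stated factor.
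\end{proof}

\subsection{Localization on three-pointed spheres}

Let $B\subset M$ be the locus where the normalization of the component through $p_0$ is a sphere with three special points. By (a) it is a closed suborbifold, cut out locally by the $\ell_e$ of the one or two nodes on that sphere. Let $\tilde B\to B$ be the double cover on which the two other special points are labelled $p_+$ and $p_-$.

Over $\tilde B$ the sphere has a unique coordinate $x$ placing $p_0,p_+,p_-$ at $0,\infty,1$. The quadratic differentials
\begin{equation}\label{Q}
Q_0=\frac{dx^2}{x^2(1-x)},\qquad Q_+=-x\,Q_0,\qquad Q_-=\frac{x}{1-x}\,Q_0
\end{equation}
have a double pole with coefficient $1$ at $p_0,p_+,p_-$ respectively, and simple poles at the other two points. A quadratic differential on the sphere with at most three simple poles is zero. So the restriction of $q_e$ to the sphere is the sum of the $Q$'s of those special points that lie over $e$. For a node on the sphere this is $Q_+$, $Q_-$ or $Q_++Q_-=-Q_+Q_-/Q_0$, and none of these vanishes at $p$.

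\begin{lemma}\label{lemlocal}
If $\alpha\in\mathcal A$ and $\delta\alpha=0$, then
\begin{equation}
\boxed{\ I_M(\alpha)=\frac12\,I_{\tilde B}\Big(\frac{\alpha}{\prod_e(-\Psi_e)}\Big)\ }
\end{equation}
where $e$ runs over the nodes on the sphere.
\end{lemma}

\begin{proof}
\emph{Evaluation at $p$ is nonzero away from $B$.} Let $\Sigma$ be the normalized component through $p_0$. Let $h$ be its genus and $S$ its set of special points. By (b), every section of $\omega_\Sigma^2(S)$, extended by zero, comes from a covector. If $2h-2+|S|\ge2$, this line bundle has degree at least $2h$, hence no base point. By stability, the remaining cases are $(h,|S|)=(1,1)$ and $(0,3)$. In the first, the square of the holomorphic 1-form is nonzero at $p$. The second defines $B$.

\smallskip
\emph{Reduction to a neighbourhood of $B$.} Let $T$ be a tubular neighbourhood of $B$, and $\tilde T$ the double cover extending $\tilde B$. We take $T$ so thin that, in each component of $\tilde T$, the $\Delta_e$ are closed smooth hypersurfaces which cut out $\tilde B$ transversally, and $q_e(p)\ne0$ along $Y$. Then each $\Psi_e$ is invertible near $Y$, over $\tilde T$.

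Away from $B$, a partition of unity gives a smooth section $\theta$ of $\pi^*\Omega^1_M\otimes\omega^{-2}$ with $\iota\theta=1$. Then $\delta\theta$ is $1$ plus a nilpotent, and $\alpha=\delta(\theta\alpha/\delta\theta)$. Let $\chi$ be a smooth function on $M$, equal to $0$ near $B$ and to $1$ outside a compact subset of $T$. The closed element
\[
\alpha'=\alpha-\delta\big(\chi\,\theta\alpha/\delta\theta\big)
\]
equals $\alpha$ near $B$ and is supported over a compact subset of $T$. Thus
\[
I_M(\alpha)=I_M(\alpha')=\tfrac12 I_{\tilde T}(\alpha').
\]

\emph{Reduction to $\Delta_e$.} We treat each component of $\tilde T$ separately. Off $\Delta_e$, $q_e$ is a smooth $(1,0)$-form on $\tilde T$ and $\delta q_e=\Psi_e$. Hence $\alpha'=\delta(q_e\,\alpha'/\Psi_e)$ there. Use \eqref{exact} and apply Stokes' theorem to the part of $Y$ outside a tube of radius $\epsilon$ around $\Delta_e$. As $q_e$ is $d\ell_e/\ell_e$ plus a smooth form, the limit $\epsilon\to0$ gives
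\[
I_{\tilde T}(\alpha')=-I_{\Delta_e}(\alpha'/\Psi_e),
\]
the sign being that of an inner boundary. If the sphere has only one node, we are done.

Otherwise, note that $\iota(d\ell_e)=\ell_e\cdot(d\ell_e/\ell_e)(p)$ vanishes on $\Delta_e$. So $\delta$ acts on the forms restricted to $\Delta_e$, and $\alpha'/\Psi_e$ remains closed there. We repeat the argument inside $\Delta_e$ with the second node.
\end{proof}

Comparing the two lemmas gives the Witten--Kontsevich theorem, in the form of \cite{DVV}. For $J\subset[n]=\{1,\dots,n\}$, write $\tau_J=\prod_{j\in J}\tau_{d_j}$.

\begin{theorem}\label{thDVV}
We have $\la\tau_1\ra_1=\frac1{24}$. For $2g-2+n>0$ and $d_0,\dots,d_n\ge0$,
\begin{multline}\label{DVV}
(2d_0+1)!!\,\la\tau_{d_0}\tau_{[n]}\ra_g
=\sum_{j=1}^n\frac{(2d_0+2d_j-1)!!}{(2d_j-1)!!}\la\tau_{d_0+d_j-1}\tau_{[n]\setminus j}\ra_g\\
+\frac12\sum_{a+b=d_0-2}(2a+1)!!\,(2b+1)!!\Big[\la\tau_a\tau_b\tau_{[n]}\ra_{g-1}
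+\sum_{h,J}\la\tau_a\tau_J\ra_h\la\tau_b\tau_{[n]\setminus J}\ra_{g-h}\Big].
\end{multline}
\end{theorem}

\begin{proof}
All terms vanish unless $\sum_i d_i=N$. In that case we apply lemma \ref{lemlocal} to the element $\alpha$ of lemma \ref{lemglobal}.

The differentials \eqref{Q} do not depend on the point of $\tilde B$. The integral over the circle therefore leaves a polynomial with constant coefficients in the forms $\psi_e$, and we may replace these by their cohomology classes. The tangent lines to the sphere at its special points are trivial over $\tilde B$. So $\Psi_0$ becomes $Q_0$. For $j\geq1$, $\Psi_j$ becomes $Q_\pm$ if $p_j=p_\pm$, and $\psi_j$ if $p_j$ is not on the sphere. For a node $e$ joining $p_\pm$ to another component,
\[
-\frac1{\Psi_e}\quad\text{becomes}\quad-\frac1{Q_\pm+\psi_\pm}=\sum_{a\ge0}\frac{\psi_\pm^a}{(-Q_\pm)^{a+1}},
\]
where $\psi_\pm$ is the class of the opposite branch.

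Only one residue is needed. For integers $a,b$ with $a+b\ge0$,
\begin{equation}
R(a,b)=\Res_{x\to0}\frac{Q_0^{a+b+1/2}}{(-Q_+)^a(-Q_-)^b}
=(-1)^b\Res_{x\to0}\frac{(1-x)^{b-1/2}\,dx}{x^{a+b+1}}
=(-1)^a\binom{b-\frac12}{a+b}.
\end{equation}
Removing the sphere identifies the components of $\tilde B$ with moduli spaces. There are three kinds.

\smallskip\noindent$\bullet$ \emph{The sphere carries $p_j$ and one node.} The two labellings give the same integral, so we drop the factor $\frac12$ and take $p_+=p_j$. The component is $\Mb_{g,n}$, whose dimension selects the power $\psi_-^{d_0+d_j-1}$. Its coefficient is
\[
(-1)^{d_j}R(-d_j,d_0+d_j)=\frac1{2^{d_0}d_0!}\,\frac{(2d_0+2d_j-1)!!}{(2d_j-1)!!}.
\]

\noindent$\bullet$ \emph{The sphere carries two distinct nodes.} The components are $\Mb_{g-1,n+2}$ and the stable products $\Mb_{h,1+|J|}\times\Mb_{g-h,1+n-|J|}$, one for each pair $(h,J)$. Their dimension selects $\psi_+^a\psi_-^b$ with $a+b=d_0-2$. The coefficient is
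\[
\frac12\,R(a+1,b+1)=\frac1{2^{d_0}d_0!}\,\frac{(2a+1)!!\,(2b+1)!!}{2}.
\]

\noindent$\bullet$ \emph{The points $p_+$ and $p_-$ are glued together.} This happens only for $M=\Mb_{1,1}$, where $\tilde B$ is a point and $-\Psi_e=Q_+Q_-/Q_0$. We get $\frac32\la\tau_1\ra_1=\frac12R(1,1)=\frac1{16}$.

\smallskip
When $2g-2+n>0$, adding the first two kinds and multiplying by $2^{d_0}d_0!$ gives \eqref{DVV}.
\end{proof}

\subsection{Mumford classes}

Multiplying $y$ by a constant $c\ne0$ leaves the $\tilde t_b$ unchanged and multiplies both sides of \eqref{rec} by $c^{1-2g-n}$. So we may assume $t_3=3$. Since $(2d+1)!/d!=2^d(2d+1)!!$, definition \eqref{defW} becomes $W_{g,n}=w_{g,n}\,dz_1\cdots dz_n$, with
\begin{equation}\label{defw}
w_{g,n}=\int_{\Mb_{g,n}}\mu\,\prod_{i=1}^n\sum_{d\ge0}\frac{(2d+1)!!\,\psi_i^d}{z_i^{2d+2}},\qquad
\mu=\exp\sum_{b\ge1}2^{-b}\,\tilde t_b\kappa_b .
\end{equation}
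The times are now related by
\begin{equation}
\sum_{b\ge1}2^{-b}\,\tilde t_bu^b=-\ln H(u),\qquad H(u)=1+\sum_{a\ge1}(2a+1)!!\,t_{2a+3}\,u^a .
\end{equation}

We complete the family by $w_{0,2}=(z_1-z_2)^{-2}$ and, unlike $W_{0,1}$, by the nonzero series
\[
w_{0,1}(z)=2z\,y(z)=-z^2-\sum_{a\ge1}t_{2a+3}z^{2a+2}.
\]
For all $g,n\ge0$, put
\begin{equation}
E_{g,n}(z;K)=w_{g-1,n+2}(z,-z,K)+\sum_{h=0}^g\sum_{J\subset K}w_{h,1+|J|}(z,J)\,w_{g-h,1+n-|J|}(-z,K\setminus J).
\end{equation}
Expanded at $z=0$, this is an even Laurent series. Its coefficients are polynomials in the times and the $1/z_i$.

\begin{lemma}\label{lemloop}
For all $g,n\geq 0$, we have $E_{g,n}=O(z^2)$.
\end{lemma}

\begin{proof}
First let $t_5=t_7=\dots=0$, so that $\mu=1$ and $w_{0,1}=-z^2$. We have
\[
w_{0,2}(z,z_j)+w_{0,2}(-z,z_j)=2\sum_{d\ge0}(2d+1)\,\frac{z^{2d}}{z_j^{2d+2}} .
\]
Hence, for $2g-2+n>0$ and $d_0\ge0$, the coefficient of $z^{-2d_0}\prod_{i\ge1}(2d_i+1)!!\,z_i^{-2d_i-2}$ in $\frac12E_{g,n}$ is the right side of \eqref{DVV} minus the left side, which is zero. Four cases remain. Both $E_{0,0}$ and $E_{0,1}$ are $z^2$ times a power series. Since $\Mb_{0,3}$ is a point and $\la\tau_1\ra_1=\frac1{24}$,
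\[
E_{0,2}=\frac{2-2\la\tau_0^3\ra_0}{z_1^2z_2^2}+O(z^2)=O(z^2),\qquad
E_{1,0}=\frac1{4z^2}-\frac{6\la\tau_1\ra_1}{z^2}=0 .
\]

Now let the times vary. By \eqref{forget}, $\mu=\phi^*\mu/H(\psi)$ on $\Mb_{g,n+1}$. So on $\Mb_{g,n}$, for $a\ge1$,
\[
\frac{\partial\mu}{\partial t_{2a+3}}=-(2a+1)!!\ \mu\ \phi_*\frac{\psi^{a+1}}{H(\psi)}=-(2a+1)!!\ \phi_*\big(\psi^{a+1}\mu\big).
\]
With the last relation of \eqref{forget}, this gives
\begin{equation}\label{var}
\frac{\partial w_{g,n}(K)}{\partial t_{2a+3}}=-\frac1{2a+3}\,[\zeta^{-2a-4}]\ w_{g,n+1}(K,\zeta),
\end{equation}
where the bracket extracts a coefficient at $\zeta=\infty$. Equation \eqref{var} also holds for $w_{0,1}(z)$, where both sides are $-z^{2a+2}$, and for $w_{0,2}$, where both sides are zero. By the Leibniz rule,
\[
\frac{\partial E_{g,n}(z;K)}{\partial t_{2a+3}}=-\frac1{2a+3}\,[\zeta^{-2a-4}]\ E_{g,n+1}(z;K,\zeta).
\]
Iterating, every derivative of $E_{g,n}$ in the times is $O(z^2)$ at $t_5=t_7=\dots=0$. For $k\le0$, the coefficient of $z^k$ in $E_{g,n}$ is thus a polynomial in the times with zero Taylor series, and it vanishes.
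\end{proof}

To finish, let $2g-1+n>0$. Since $W_{0,1}=0$ and $d(-z)=-dz$, the square bracket in \eqref{rec} equals
\[
\big(2w_{0,1}(z)\,w_{g,n+1}(z,K)-E_{g,n}(z;K)\big)\,dz^2 .
\]
Also $y(z)-y(-z)=w_{0,1}(z)/z$. So the right side of \eqref{rec} is
\[
dz_0\ \Res_{z\to0}\frac{z\,dz}{z_0^2-z^2}\Big(w_{g,n+1}(z,K)-\frac{E_{g,n}(z;K)}{2w_{0,1}(z)}\Big).
\]
By lemma \ref{lemloop}, the second term is regular at $z=0$. In the first term, the residue replaces each $z^{-2d-2}$ by $z_0^{-2d-2}$. Restoring the factors $dz_1\cdots dz_n$, omitted in the last two formulas, we obtain $W_{g,n+1}(z_0,K)$. This proves theorem \ref{main}. \hfill$\square$

\section{Examples}

\subsection{Small moduli spaces}

On $\Mb_{0,4}$, the locus $B$ consists of the three boundary points. For $\alpha=\Psi_0^{3/2}$ each contributes $R(0,1)=\frac12$. So $\frac32\la\tau_1\tau_0^3\ra_0=\frac32$, and $\la\tau_1\tau_0^3\ra_0=1$.

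On $\Mb_{1,2}$, the locus $B$ is the union of a copy of $\Mb_{1,1}$ and the point where two spheres meet at two nodes. For $\alpha=\Psi_0^{5/2}$ we find
\begin{equation}
\frac{15}8\,\la\tau_2\tau_0\ra_1=\frac38\cdot\frac1{24}+\frac12\cdot\frac18,\qquad\text{so}\qquad\la\tau_2\tau_0\ra_1=\frac1{24}.
\end{equation}

With $t_3=3$ and the other times arbitrary, the recursion gives
\begin{equation}
w_{1,1}(z)=\frac1{8z^4}-\frac{t_5}{8z^2}.
\end{equation}
On $\Mb_{1,1}$ we have $\mu=1-3t_5\kappa_1$, so $\int\kappa_1=\frac1{24}$.

\subsection{The Weil--Petersson measure}\label{secWP}

Take $y(z)=-\frac1{4\pi}\sin(2\pi z)$, that is, $t_3=3$ and $t_{2a+3}=(-4\pi^2)^a/(2a+1)!$ for $a\ge1$. Then $H(u)=e^{-2\pi^2u}$ and $\mu=e^{2\pi^2\kappa_1}$. Comparing \eqref{defw} with \eqref{WP} gives
\begin{equation}
w_{g,n}(z_1,\dots,z_n)=\int_{\mathbb R_+^n}V_{g,n}(L_1,\dots,L_n)\prod_{i=1}^n e^{-z_iL_i}L_i\,dL_i .
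\end{equation}
For this curve, \eqref{rec} is the Laplace transform of Mirzakhani's recursion \cite{EOWP}. Corollary \ref{cor} follows.

\section{Other properties}

The proof also yields three known properties.
\begin{itemize}
\item Virasoro constraints. Theorem \ref{thDVV} gives all of them at once, without their commutation relations. The cases $d_0=0$ and $d_0=1$ are the string and dilaton equations. Lemma \ref{lemloop} gives their extension to $\kappa$ classes, due to Liu and Xu \cite{LX}.
\item Symmetry. The recursion \eqref{rec} singles out $z_0$, but its unique solution is \eqref{defW}, which is symmetric in all the variables.
\item Variations. Equation \eqref{var} is the variational formula of \cite{EO} for this family of spectral curves, obtained here from the forgetful map.
\end{itemize}

\section{Conclusion}

Each ingredient of the recursion can be seen directly on the space of stable curves. The pair of pants that the recursion removes is the three-pointed sphere on which the Schiffer variation vanishes. The double factorials are the binomial coefficients of a square root. Finally, the quadratic differentials $q_i$ come from arbitrary hermitian metrics, which is why no existence theorem such as Strebel's is required.

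\begin{thebibliography}{99}

\bibitem{AHS} A. Alexandrov, F. Hern\'andez Iglesias, S. Shadrin, Buryak--Okounkov formula for the $n$-point function and a new proof of the Witten conjecture, IMRN 2021, 14296--14315.

\bibitem{AC} E. Arbarello, M. Cornalba, Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves, J. Algebraic Geom. 5 (1996), 705--749.

\bibitem{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves II}, Springer, 2011.

\bibitem{BCSW} J. Bennett, D. Cochran, B. Safnuk, K. Woskoff, Topological recursion for symplectic volumes of moduli spaces of curves, arXiv:1010.1747.

\bibitem{BLS} X. Blot, D. Lewa\'nski, S. Shadrin, Beyond descendants: integrable observables for cohomological field theories, arXiv:2605.22236.

\bibitem{Bott} R. Bott, A residue formula for holomorphic vector-fields, J. Differential Geom. 1 (1967), 311--330.

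\bibitem{CL} J. Carrell, D. Lieberman, Vector fields and Chern numbers, Math. Ann. 225 (1977), 263--273.

\bibitem{DVV} R. Dijkgraaf, H. Verlinde, E. Verlinde, Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity, Nucl. Phys. B348 (1991), 435--456.

\bibitem{Ey} B. Eynard, Recursion between Mumford volumes of moduli spaces, arXiv:0706.4403.

\bibitem{EO} B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion, Commun. Number Theory Phys. 1 (2007), 347--452.

\bibitem{EOWP} B. Eynard, N. Orantin, Weil--Petersson volume of moduli spaces, Mirzakhani's recursion and matrix models, arXiv:0705.3600.

\bibitem{KMZ} R. Kaufmann, Yu. Manin, D. Zagier, Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves, Commun. Math. Phys. 181 (1996), 763--787.

\bibitem{KL} M. Kazarian, S. Lando, An algebro-geometric proof of Witten's conjecture, J. Amer. Math. Soc. 20 (2007), 1079--1089.

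\bibitem{KN} M. Kazarian, P. Norbury, Polynomial relations among kappa classes on the moduli space of curves, arXiv:2112.11672.

\bibitem{Ko} M. Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy function, Commun. Math. Phys. 147 (1992), 1--23.

\bibitem{Liu} K. Liu, Holomorphic equivariant cohomology, Math. Ann. 303 (1995), 125--148.

\bibitem{LX} K. Liu, H. Xu, Recursion formulae of higher Weil--Petersson volumes, arXiv:0708.0565.

\bibitem{LW} X. Liu, C. Wang, An AI-generated proof of Virasoro conjecture for Gromov--Witten invariants, arXiv:2612.22837.

\bibitem{MZ} Yu. Manin, P. Zograf, Invertible cohomological field theories and Weil--Petersson volumes, Ann. Inst. Fourier 50 (2000), 519--535.

\bibitem{Mirza1} M. Mirzakhani, Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces, Invent. Math. 167 (2007), 179--222.

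\bibitem{Mirza2} M. Mirzakhani, Weil--Petersson volumes and intersection theory on the moduli space of curves, J. Amer. Math. Soc. 20 (2007), 1--23.

\bibitem{MS} M. Mulase, B. Safnuk, Mirzakhani's recursion relations, Virasoro constraints and the KdV hierarchy, arXiv:math/0601194.

\bibitem{OP} A. Okounkov, R. Pandharipande, Gromov--Witten theory, Hurwitz numbers, and matrix models, I, arXiv:math/0101147.

\bibitem{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, Adv. Stud. Pure Math. 19 (1989), 459--566.

\bibitem{VV} E. Verlinde, H. Verlinde, A solution of two-dimensional topological quantum gravity, Nucl. Phys. B348 (1991), 457--489.

\bibitem{XZ} D. Xiong, J. Zhou, Eynard--Orantin topological recursion, moduli-space Virasoro constraints, and semisimple CohFTs, arXiv:2610.24980.

\end{thebibliography}

\end{document}
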